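\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}
\theoremstyle{definition}
\newtheorem*{Definition*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\regRep}{\underline{\mathrm{Rep}}}
\newcommand{\Wf}{W_{\mathrm{fin}}}
\newcommand{\Cf}{C_{\mathrm{fund}}}
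\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title[Linkage and translation in arbitrary characteristic]{Linkage and translation for tensor products\\ in arbitrary characteristic\\ and at arbitrary roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruber established a linkage principle and a translation principle for tensor products of representations of a simple algebraic group in characteristic $\ell$, or of a quantum group at a root of unity of odd order $\ell$. They hold modulo the tensor ideal of singular modules, provided that $\ell$ is at least the Coxeter number $h$. We remove all restrictions on $\ell$. The linkage principle remains true as stated, and the external tensor product decomposition of the regular quotient becomes a relative one, $\regRep(\G)\cong\Ver(\G)\boxtimes_{\Ver_0(\G)}\regRep_0(\G)$. Under Gruber's hypotheses on $\ell$, we also prove that his theorems hold modulo the ideal generated by a single tilting module. This is the smallest ideal for which the decomposition can hold, and it is strictly smaller than the ideal of singular modules outside the case of quantum $\mathfrak{sl}_2$.
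\end{abstract}

\maketitle

\section*{Introduction}

The blocks of a tensor category seldom interact well with its tensor product. J.~Gruber \cite{Gru} discovered that for simple algebraic groups and quantum groups they do, once certain \emph{singular} direct summands are discarded. His results have two limitations. They require the fundamental alcove to contain a weight, and they say nothing about singular summands. In this article we remove the first limitation. In the range covered by \cite{Gru}, we also reduce the class of discarded summands as far as his product decomposition allows.

As in \cite{Gru}, two settings are treated in parallel.

\smallskip\noindent
\textbf{The modular case.} The field $\kk$ is algebraically closed of any characteristic $\ell>0$, and $\G$ is a simply connected simple algebraic group over $\kk$.

\smallskip\noindent
\textbf{The quantum case.} The field is $\kk=\C$, and $\G$ is Lusztig's quantum group of a simple Lie algebra at a root of unity $\zeta$ of any order $\ell$.

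\smallskip
Let $\Rep(\G)$ be the ribbon category of finite-dimensional $\G$-modules (rational, respectively integrable of type $1$). It is the direct sum of its linkage classes $\Rep_\lambda(\G)$, with projections $\pr_\lambda$. The symbol $\dim$ denotes the categorical dimension, that is, the dimension modulo $\ell$ or the quantum dimension. A module is \emph{negligible} if all its indecomposable summands have dimension zero. We write $T(\lambda)$ for the indecomposable tilting module with highest weight $\lambda\in X^+$ and put
\[ \Lambda=\{\lambda\in X^+\mid \dim T(\lambda)\neq0\},\qquad c_{\lambda,\mu}^\nu=[T(\lambda)\otimes T(\mu):T(\nu)]_\oplus . \]
Thus $\Lambda$ labels the simple objects of the semisimplification $\Ver(\G)$ of the category $\Tilt(\G)$ of tilting modules. Gruber's definition makes sense for every $\ell$.

\begin{Definition*}
A $\G$-module $M$ is \emph{singular} if its minimal tilting complex consists of negligible modules, and \emph{regular} otherwise. The sum of the regular summands in a Krull--Schmidt decomposition of $M$ is denoted by $M_\reg$.
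\end{Definition*}

With $h$ the Coxeter number, the main theorems of \cite{Gru} are proved under the hypothesis
\begin{equation}\tag{H}\label{H}
\ell\geq h,\text{ and in the quantum case $\ell$ is odd, and prime to $3$ in type $\mathrm G_2$.}
\end{equation}
Our first result is that the linkage principle for tensor products needs no hypothesis.

\begin{TheoremAlph}\label{thm:A}
Let $\ell$ be arbitrary. If $M\in\Rep_0(\G)$ and $N\in\Rep_\lambda(\G)$, then $(M\otimes N)_\reg\in\Rep_\lambda(\G)$.
\end{TheoremAlph}

For $\lambda\in\Lambda$, consider the functor $\Theta_\lambda=\pr_\lambda(T(\lambda)\otimes-)\colon\Rep_0(\G)\to\Rep_\lambda(\G)$. Under \eqref{H}, the set $\Lambda$ consists of the weights in the fundamental alcove $\Cf$, and $\Theta_\lambda$ is the translation equivalence $T_0^\lambda$. In general $\Theta_\lambda$ is not an equivalence, but the translation principle survives in the following form.

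\begin{TheoremAlph}\label{thm:B}
Let $\ell$ be arbitrary.
\begin{enumerate}
\item For $\lambda,\mu\in\Lambda$ and $M,N\in\Rep_0(\G)$, we have
\[ (\Theta_\lambda M\otimes\Theta_\mu N)_\reg\cong\bigoplus_{\nu\in\Lambda}\Big(\Theta_\nu\big((M\otimes N)_\reg\big)\Big)_\reg^{\oplus c_{\lambda,\mu}^\nu}. \]
\item Every regular indecomposable module $N$ lies in $\Rep_\lambda(\G)$ for some $\lambda\in\Lambda$. For any such $\lambda$, it is a direct summand of $\Theta_\lambda M$ for some $M\in\Rep_0(\G)$.
\end{enumerate}
\end{TheoremAlph}

Let $\cJ$ be the tensor ideal of $\Rep(\G)$ generated by the negligible morphisms between tilting modules. Let $\cK$ be the tensor ideal generated by $\cJ$ and the identity morphisms of singular modules, and set $\regRep(\G)=\Rep(\G)/\cK$. Under \eqref{H} this is Gruber's regular quotient (see Subsection~\ref{sub:H}). A subscript $\lambda$ on a quotient category indicates the essential image of the linkage class of $\lambda$.

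\begin{TheoremAlph}\label{thm:C}
For arbitrary $\ell$, the tensor product induces an equivalence of $\kk$-linear monoidal categories
\[ \Ver(\G)\boxtimes_{\Ver_0(\G)}\regRep_0(\G)\xrightarrow{\ \sim\ }\regRep(\G). \]
\end{TheoremAlph}

The relative tensor product is described in Section~\ref{sec:product}. Under \eqref{H}, the category $\Ver_0(\G)$ is that of vector spaces, and we recover the three main theorems of \cite{Gru}. Section~\ref{sec:example} shows that the absolute product does not suffice in general.

Now suppose that \eqref{H} holds. The rule $V\boxtimes M\mapsto V\otimes M$, for $V\in\Ver(\G)$, can define a functor to a quotient $\Rep(\G)/\cI$ only if $\cI\supseteq\cJ$, as one sees by taking $M=\kk$. We prove that this lower bound is attained. Call a module \emph{$\cN$-projective} if it is a direct summand of $T\otimes Y$, for a negligible tilting module $T$ and an arbitrary module $Y$. These are the modules that vanish modulo $\cJ$, and one fixed $T$ serves for all of them (Lemma~\ref{lem:generator}). Let $M^\circ$ be what remains of $M$ when its $\cN$-projective indecomposable summands are deleted.

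\begin{TheoremAlph}\label{thm:D}
Assume \eqref{H}, and let $\lambda,\mu\in\Cf\cap X$.
\begin{enumerate}
\item All modules in $\ell$-singular linkage classes are $\cN$-projective. If $M\in\Rep_0(\G)$ and $N\in\Rep_\lambda(\G)$, then $(M\otimes N)^\circ\in\Rep_\lambda(\G)$.
\item For $M,N\in\Rep_0(\G)$, we have
\[ (T_0^\lambda M\otimes T_0^\mu N)^\circ\cong\bigoplus_{\nu\in\Cf\cap X}T_0^\nu\big((M\otimes N)^\circ\big)^{\oplus c_{\lambda,\mu}^\nu}. \]
\item The tensor product induces a braided equivalence $\Ver(\G)\boxtimes(\Rep(\G)/\cJ)_0\to\Rep(\G)/\cJ$.
\item Outside the quantum case of type $\mathrm A_1$, there are singular modules that are not $\cN$-projective.
\end{enumerate}
\end{TheoremAlph}

We do not know whether $\cK$ can be replaced by $\cJ$ in Theorem~\ref{thm:C} when \eqref{H} fails.

Let us compare these results with earlier work. The closest sequel to \cite{Gru} that we know is by Baine, Fell, Romanov, Sherman and Williamson \cite{BFRSW}. In the modular case with $\ell>h$, they identify the singular modules as those killed by a monoidal functor attached to a regular nilpotent element. Newton's higher Verlinde categories \cite{New} arise from smaller ideals of tilting modules, and also require $\ell\geq h$. Below the Coxeter number, $\Ver(\mathrm{GL}_n)$ was computed by Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}. For $\mathrm{GL}(m|n)$, Heidersdorf and Weissauer \cite{HW} obtain a product decomposition of a semisimplification in which one factor comes from the principal block.

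The proofs in \cite{Gru} rest on the fact that, under \eqref{H}, the trivial module is the only non-negligible indecomposable tilting module in $\Rep_0(\G)$. Our substitute for this fact uses no description of $\Lambda$. We show that linkage of non-negligible modules is controlled by a finite Hopf algebra in the semisimplification of $\Rep(\G)$, and then use its integral. In the quantum case this Hopf algebra is a construction of Lyubashenko \cite{Lyu}. The resulting Theorem~\ref{thm:ss} is akin to Brauer's third main theorem for finite groups.

Theorem~\ref{thm:D} needs other methods, since a module with a resolution by negligible tilting modules need not be $\cN$-projective. In the quantum case we adapt the idea of M\"uger's factorization theorem \cite{Mug}. The argument in the modular case is suggested by the description of $\Ver(\G)$ through the Lie algebra of $\G$, due to Venkatesh \cite{Ven} and to Coulembier, Etingof and Newton \cite{CEN}.

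Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:ss} treats the semisimplification of $\Rep(\G)$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:singular}, Theorem~\ref{thm:C} in Section~\ref{sec:product}, and Theorem~\ref{thm:D} in Section~\ref{sec:smallest}. We end with an example of type $\mathrm G_2$ in characteristic $5$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and linkage}
Let $\Phi$ be the root system, $X$ the weight lattice, $\Wf$ the Weyl group and $\rho$ the half-sum of the positive roots. We write $w\cdot\lambda=w(\lambda+\rho)-\rho$, and give short roots squared length $2$. In the quantum case we fix a logarithm of $\zeta$, so that rational powers of $\zeta$ are defined. Put $Q=\ell\Z\Phi$ in the modular case and
\[ Q=\{\gamma\in\Z\Phi\mid\zeta^{2(\gamma,\eta)}=1\text{ for all }\eta\in X\} \]
in the quantum case. The latter also equals $\ell\Z\Phi$ if $\ell$ is odd (and prime to $3$ in type $\mathrm G_2$). Weights $\lambda$ and $\mu$ are \emph{linked} if $\mu\in\Wf\cdot\lambda+Q$. The class $\Rep_\lambda(\G)$ consists of the modules whose composition factors $L(\mu)$ have $\mu$ linked to $\lambda$.

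For every $\ell$, the category $\Rep(\G)$ is a highest weight category, it is the direct sum of its linkage classes, and $\Tilt(\G)$ is closed under duals and tensor products. See \cite{Jan03} for the modular case and \cite{And03,AP,Par} for the quantum case. A linkage class may consist of several blocks. A natural endomorphism of the identity functor has a single eigenvalue on each block, because its generalized eigenspaces decompose the category.

\subsection{The braiding}\label{sub:braiding}
Write $c_{M,N}$ for the braiding and $m_{M,N}=c_{N,M}c_{M,N}$. For the rest of this subsection we are in the quantum case; see \cite[Chapter 32]{Lus}.

Up to the flip, $c_{M,N}$ is the product of the quasi-$R$-matrix and an operator that acts on $M_\lambda\otimes N_\mu$ by $\zeta^{\pm(\lambda,\mu)}$. This scalar depends on $\lambda$ only modulo a subgroup of finite index in $X$. In the product formula for the quasi-$R$-matrix \cite[8.30]{Jan96}, the coefficient of $F_\beta^{(n)}\otimes E_\beta^{(n)}$ is a unit times $\prod_{k=1}^n(q_\beta^k-q_\beta^{-k})$, which vanishes at $\zeta$ for $n\geq\ell$. Hence there is an integer $r_0$, independent of $M$ and $N$, such that
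\begin{equation}\label{eq:rank}
m_{M,N}=\textstyle\sum_{i=1}^{r_0}a_i\otimes b_i\quad\text{for some linear maps }a_i\colon M\to M,\ b_i\colon N\to N.
\end{equation}

For a module $Y$, the partial trace of $m_{Y,M}$ over $Y$ is an endomorphism $z_{Y,M}$ of $M$, natural in $M$. The usual computation on a highest weight vector (cf.\ \cite[Section 3.3]{BK}) shows that $z_Y$ acts on $L(\lambda)$ by the scalar
\begin{equation}\label{eq:central}
(\ch Y)(t_\lambda),\qquad\text{where }t_\lambda\in\Hom(X,\C^\times),\quad t_\lambda(\eta)=\zeta^{2(\eta,\lambda+\rho)}.
\end{equation}
(Other conventions replace $Y$ by $Y^*$, which is immaterial below.) The characters of tilting modules span $\Z[X]^{\Wf}$, so they separate the $\Wf$-orbits on $\Hom(X,\C^\times)$. By the definition of $Q$, it follows that for $\lambda-\mu\in\Z\Phi$,
\begin{equation}\label{eq:separate}
\lambda\text{ and }\mu\text{ are linked}\iff(\ch Y)(t_\lambda)=(\ch Y)(t_\mu)\text{ for all }Y,
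\end{equation}
and it is enough to test tilting modules $Y$.

\subsection{Tensor ideals and semisimplification}
Our tensor ideals are ideals of morphisms. A quotient of $\Rep(\G)$ by a tensor ideal is a Krull--Schmidt ribbon category. Two modules are isomorphic in it precisely when they become isomorphic in $\Rep(\G)$ after deleting the indecomposable summands that vanish in the quotient.

A morphism $f\colon M\to N$ is \emph{negligible} if $gf$ has categorical trace zero for all $g\colon N\to M$. The quotient $\cS$ of $\Rep(\G)$ by the negligible morphisms is a semisimple ribbon category, whose simple objects are the indecomposable modules of non-zero dimension \cite[Section 2]{EO}. It contains $\Ver(\G)$ as a full subcategory.

\subsection{The hypothesis (H)}\label{sub:H}
Assume \eqref{H}. We recall some facts from \cite{AP} and \cite[II.7, II.E]{Jan03}; see also \cite[Section 1]{Gru}. We have $\Lambda=\Cf\cap X$, and $T(\lambda)=L(\lambda)$ for $\lambda\in\Lambda$. Therefore a morphism of tilting modules is negligible if and only if it factors through a negligible tilting module. It follows that $\cJ$ consists of the morphisms that factor through an $\cN$-projective module, and $\cK$ of those that factor through a singular module.

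Let $W_{\mathrm{aff}}$ be the affine Weyl group, with its $\ell$-dilated dot action, and let $\chi(\lambda)$ be the Weyl character. If $x\in W_{\mathrm{aff}}$ and $x\cdot0$ is dominant, then
\begin{equation}\label{eq:fusion}
\chi(x\cdot0)-\operatorname{sgn}(x)\text{ is a $\Z$-linear combination of characters of negligible tilting modules.}
\end{equation}
The affine simple reflection $s_0$ satisfies $s_0\cdot0=(\ell-h+1)\alpha_{\mathrm h}$, where $\alpha_{\mathrm h}$ is the highest short root. If $\lambda\in\Lambda\cap(\Wf\cdot0+\ell X)$, then $T(\lambda)$ is invertible in $\Ver(\G)$, by \cite[Lemma 1.1]{Gru}.

\section{Linkage in the semisimplification}\label{sec:ss}

In Sections~\ref{sec:ss}--\ref{sec:product}, $\ell$ is arbitrary. We use the coend
\[ \cL=\bigoplus_{S\text{ simple in }\cS}S^*\otimes S, \]
which is a Hopf algebra in the ind-completion of $\cS$; see \cite{Lyu}. It coacts naturally on the objects of $\cS$, and the coaction on a tensor product is the tensor product of the coactions.

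Let $B$ be a quotient Hopf algebra of $\cL$ of finite length, with multiplication $m_B$, unit $u_B$ and coactions $\delta_V\colon V\to V\otimes B$. Then $B$ is the sum of the images of the coefficient maps $V^*\otimes V\to B$. We call $\delta_V$ \emph{trivial} if $\delta_V=\id_V\otimes u_B$. In that case
\begin{equation}\label{eq:trivial}
\delta_{V\otimes W}=\id_V\otimes\delta_W\qquad\text{for all }W.
\end{equation}
A morphism $f\colon B\to\kk$ gives natural endomorphisms $f_V=(\id_V\otimes f)\delta_V$. For simple $V$, we denote this scalar by $f[V]$.

\begin{Lemma}\label{lem:B}
There is a quotient Hopf algebra $B$ of $\cL$ of finite length with the following property. Let $V\in\Rep_\lambda(\G)$ and $W\in\Rep_\mu(\G)$ be indecomposable of non-zero dimension, with $\lambda-\mu\in\Z\Phi$. Then $\lambda$ and $\mu$ are linked if and only if $f[V]=f[W]$ for all $f\colon B\to\kk$.
\end{Lemma}

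\begin{proof}
\emph{The modular case.} Since $X/\Z\Phi$ is finite, we can choose $r\geq1$ with $\ell^rX\cap\Z\Phi\subseteq\ell\Z\Phi$. The coordinate algebra $A=\kk[\G_r]$ of the $r$-th Frobenius kernel is a Hopf algebra in $\Rep(\G)$ under conjugation. Restriction to $\G_r$ gives a $\G$-equivariant coaction of $A$ on every module, natural and compatible with tensor products. These structures pass to $\cS$, where the coefficient maps define a morphism of Hopf algebras $\cL\to A$. Let $B$ be its image.

As $\cS$ is semisimple, every $f\colon B\to\kk$ extends to $A$. It then lifts to a homomorphism $A\to\kk$ of $\G$-modules. So the natural endomorphisms $(f_V)_V$ are exactly those induced by $\G$-invariant elements of the algebra $A^*$. In particular, $f[V]$ depends only on the block of $V$.

By Donkin's description of the blocks \cite[II.7.2]{Jan03}, the class $\Rep_\lambda(\G)$ is a single block unless $\lambda+\rho\in\ell X$. In the excluded case all Weyl modules in the class have dimension zero by Weyl's formula, and hence so do all modules in the class. This is ruled out by $\dim V\neq0$, which proves one implication.

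For the converse, note that the block idempotents of $A^*$ are $\G$-invariant, because $\G$ is connected. If $f[V]=f[W]$ for all $f$, then $V$ and $W$ therefore lie in the same block of $\G_r$. By \cite[II.9.22]{Jan03} this gives $\mu\in\Wf\cdot\lambda+\ell\Z\Phi+\ell^rX$. Since $\lambda-\mu\in\Z\Phi$, the choice of $r$ shows that $\lambda$ and $\mu$ are linked.

\emph{The quantum case.} The coend has a Hopf pairing $\omega\colon\cL\otimes\cL\to\kk$, induced by the maps
\[ (\mathrm{ev}_M\otimes\mathrm{ev}_N)(\id\otimes m_{M,N^*}\otimes\id)\colon M^*\otimes M\otimes N^*\otimes N\longrightarrow\kk. \]
The left radical of a Hopf pairing is a Hopf ideal. Following \cite{Lyu}, let $B$ be the quotient of $\cL$ by it.

By \eqref{eq:rank}, the associated homomorphism of $\G$-modules $\omega_{M,N}\colon M^*\otimes M\to(N^*\otimes N)^*$ has rank at most $r_0$. It thus factors through a module with at most $r_0$ indecomposable summands, and its image in $\cS$ has length at most $r_0$. In $\cS$, the kernel of $M^*\otimes M\to B$ is the intersection over $N$ of the kernels of the $\omega_{M,N}$. This intersection is attained for a single $N$, since $N$ may be decomposable. So the image of $M^*\otimes M$ in $B$ has length at most $r_0$. As $B$ is the directed union of these images, it has finite length.

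It follows that $\omega$ embeds $B$ into $(N^*\otimes N)^*$ for some $N$. This embedding splits, so every $f\colon B\to\kk$ is of the form $\omega(-,y)$ with $y\colon\kk\to\cL$. The space of such $y$ is spanned by the coevaluations $\kk\to Y^*\otimes Y\to\cL$. Hence the natural endomorphisms $(f_V)_V$ are exactly the linear combinations of the $z_Y$. Now apply \eqref{eq:central} and \eqref{eq:separate}.
\end{proof}

Fix $B$ as in the lemma. We need the Larson--Sweedler theorem for Hopf algebras in a rigid braided category with split idempotents; see \cite[Section 3]{BKLT} and \cite[Section 4.2]{KL}. It provides an invertible object $I$ of $\cS$ and a morphism $\varphi\colon B\to I$ such that
\begin{equation}\label{eq:integral}
(\id_B\otimes\varphi)\Delta_B=u_B\otimes\varphi
\end{equation}
and such that the pairing $\varphi m_B\colon B\otimes B\to I$ is non-degenerate. In particular $\varphi\neq0$.

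\begin{Lemma}\label{lem:integral}
We may take $I=\kk$ and $\varphi u_B=1$. For a simple object $V$ of $\cS$, we then have $\varphi[V]=1$ if $\delta_V$ is trivial, and $\varphi[V]=0$ otherwise. If the weights of the indecomposable module $V$ lie in $\Z\Phi$, then $\delta_V$ is trivial if and only if $V\in\Rep_0(\G)$.
\end{Lemma}

\begin{proof}
For simple $V$, put $p_V=(\id_V\otimes\varphi)\delta_V\colon V\to V\otimes I$. Coassociativity and \eqref{eq:integral} give
\[ (\delta_V\otimes\id_I)\,p_V=(\id_V\otimes u_B\otimes\id_I)\,p_V. \]
If $p_V\neq0$, then $p_V$ is an isomorphism, because $V\otimes I$ is simple. In that case $\delta_V$ is trivial and $p_V=\id_V\otimes\varphi u_B$. The coefficient maps cover $B$ and $\varphi\neq0$, so some $p_V$ is non-zero. Hence $\varphi u_B\colon\kk\to I$ is non-zero, and therefore an isomorphism. This proves the first two assertions.

If $V\in\Rep_0(\G)$, then $\varphi[V]=\varphi[\kk]=1$ by Lemma~\ref{lem:B}, so $\delta_V$ is trivial. Conversely, if $\delta_V$ is trivial, then $f[V]=fu_B=f[\kk]$ for all $f$, and Lemma~\ref{lem:B} gives $V\in\Rep_0(\G)$.
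\end{proof}

\begin{Theorem}\label{thm:ss}
Let $V\in\Rep_0(\G)$ and $W\in\Rep_\lambda(\G)$. Then every indecomposable summand of $V\otimes W$ of non-zero dimension lies in $\Rep_\lambda(\G)$.
\end{Theorem}

\begin{proof}
The statement concerns $\cS$, so we may assume that $V$ and $W$ are indecomposable of non-zero dimension. By Lemma~\ref{lem:integral} the coaction $\delta_V$ is trivial. By \eqref{eq:trivial}, each $f\colon B\to\kk$ then acts on $V\otimes W$ by the scalar $f[W]$. So $f[S]=f[W]$ for every simple summand $S$ of $V\otimes W$ in $\cS$. The weights of $S$ lie in $\lambda+\Z\Phi$, and Lemma~\ref{lem:B} applies.
\end{proof}

The next statement will take over the role of the translation equivalences.

\begin{Proposition}\label{prop:dim}
If $V$ and $W$ are indecomposable modules of non-zero dimension in the same linkage class, then $\dim\pr_0(V^*\otimes W)\neq0$.
\end{Proposition}

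\begin{proof}
For $Y\in\cS$, let $\tau_Y\colon\kk\to Y^*\otimes Y\to B$ be the partial trace of $\delta_Y$ over $Y$. Then $f\tau_Y$ is the trace of $f_Y$, and $\tau_{Y\otimes Y'}=m_B(\tau_Y\otimes\tau_{Y'})$. As $\cL\to B$ is split surjective, the $\tau_S$ with $S$ simple span $\Hom_\cS(\kk,B)$. Set
\[ f=\varphi\, m_B(\tau_{V^*}\otimes\id_B)\colon B\longrightarrow\kk. \]
By Lemma~\ref{lem:integral}, the scalar $f\tau_Y=\varphi\tau_{V^*\otimes Y}$ is the dimension of the largest summand of $V^*\otimes Y$ in $\cS$ with trivial coaction. The weights of $V^*\otimes W$ lie in $\Z\Phi$, so the same lemma gives
\[ \dim\pr_0(V^*\otimes W)=f\tau_W=f[W]\dim W. \]
It remains to see that $f[W]\neq0$.

The counit sends $\tau_{V^*}$ to $\dim V\neq0$, so $\tau_{V^*}\neq0$. By non-degeneracy $f\neq0$. Thus $f$ is split surjective, and $f\tau_S\neq0$ for some simple $S$. Then $f[S]\neq0$, and $V^*\otimes S$ has a simple summand $E$ with trivial coaction. By duality, $S$ is a summand of $V\otimes E\cong E\otimes V$. Now \eqref{eq:trivial} and Lemma~\ref{lem:B} give $f[S]=f[V]=f[W]$.
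\end{proof}

\section{The ideal of singular modules}\label{sec:singular}

The canonical functor $K^b(\Tilt(\G))\to D^b(\Rep(\G))$ is a monoidal equivalence. By a \emph{tilting complex for $M$} we mean a bounded complex of tilting modules that is isomorphic to $M$ in the derived category. Up to isomorphism, exactly one of these has all its differentials in the radical of $\Tilt(\G)$; this is the minimal tilting complex of \cite{GruMin}. Consider the monoidal functor
\[ \Psi\colon\Rep(\G)\longrightarrow D^b(\Rep(\G))\simeq K^b(\Tilt(\G))\longrightarrow K^b(\Ver(\G)). \]

\begin{Lemma}\label{lem:Psi}
A module $M$ is singular if and only if $\Psi(M)=0$, and if and only if $M$ vanishes in $\regRep(\G)$. If $\cI$ is a tensor ideal with $\cJ\subseteq\cI\subseteq\cK$, then $\Ver(\G)$ is a full subcategory of $\Rep(\G)/\cI$.
\end{Lemma}

\begin{proof}
Radical morphisms are negligible, since nilpotent endomorphisms have trace zero. So the minimal tilting complex of $M$ has zero differential over $\Ver(\G)$, and $\Psi(M)=0$ exactly when its terms are negligible. The functor $\Psi$ therefore kills the generators of $\cK$, and hence $\cK$. This gives the second equivalence. On $\Tilt(\G)$, the functor $\Psi$ is the quotient functor to $\Ver(\G)$, placed in degree zero. Hence a morphism of tilting modules lies in $\cI$ exactly when it is negligible.
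\end{proof}

We pass from tilting modules to arbitrary modules as in \cite[Lemma 3.4]{Gru}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose tilting complexes $C$ for $M$ and $C'$ for $N$. After applying $\pr_0$ and $\pr_\lambda$, we may assume that their terms lie in $\Rep_0(\G)$ and $\Rep_\lambda(\G)$, respectively. Suppose that $\nu$ is not linked to $\lambda$. Then $\pr_\nu(C\otimes C')$ is a tilting complex for $\pr_\nu(M\otimes N)$, and its terms are negligible by Theorem~\ref{thm:ss}. So $\pr_\nu(M\otimes N)$ is singular by Lemma~\ref{lem:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Theorem~\ref{thm:A}, the inclusion $\Theta_\nu Y\to T(\nu)\otimes Y$ is an isomorphism in $\regRep(\G)$ for all $Y\in\Rep_0(\G)$, and $(M\otimes N)_\reg\in\Rep_0(\G)$. In $\regRep(\G)$ we obtain
\begin{equation}\label{eq:translation}
\Theta_\lambda M\otimes\Theta_\mu N\cong T(\lambda)\otimes T(\mu)\otimes(M\otimes N)_\reg\cong\bigoplus_{\nu\in\Lambda}\Theta_\nu\big((M\otimes N)_\reg\big)^{\oplus c_{\lambda,\mu}^\nu}.
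\end{equation}
The claim follows on taking regular parts.

(2) Projecting a tilting complex for $N$ to the block of $N$ gives another tilting complex for $N$. As $N$ is regular, this block contains an indecomposable tilting module $W$ with $\dim W\neq0$. This proves the first assertion.

Now let $\lambda\in\Lambda$ be any weight with $N\in\Rep_\lambda(\G)$, and put $V=T(\lambda)$. For a module $Y$, let $\kappa_Y$ be the partial trace over $V^*$ of the idempotent that projects $V^*\otimes Y$ onto $\pr_0(V^*\otimes Y)$. This is a natural endomorphism of $Y$, and by construction it factors through $V\otimes\pr_0(V^*\otimes Y)$. The trace of $\kappa_W$ is $\dim\pr_0(V^*\otimes W)$, which is non-zero by Proposition~\ref{prop:dim}. So the eigenvalue of $\kappa$ on the block of $W$ is non-zero, and $\kappa_N$ is invertible. Thus $N$ is a summand of $V\otimes M$ for $M=\pr_0(V^*\otimes N)$, and hence of $\Theta_\lambda M$.
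\end{proof}

\section{Tensor product decomposition}\label{sec:product}

Let $\cD=\Rep(\G)/\cI$, where $\cJ\subseteq\cI\subseteq\cK$, and suppose that
\begin{equation}\label{eq:L}
\cD_0\otimes\cD_\lambda\subseteq\cD_\lambda\qquad\text{for all }\lambda.
\end{equation}
Then $\cD_0$ is monoidal, and $\Ver_0(\G)$ is a semisimple monoidal subcategory of both $\Ver(\G)$ and $\cD_0$.

We use the standard ladder model of the relative tensor product; see for instance \cite{BBJ}. Start from objects $V\boxtimes M$, with $V\in\Ver(\G)$ and $M\in\cD_0$, and morphism spaces
\begin{equation}\label{eq:ladder}
\Hom(V\boxtimes M,V'\boxtimes M')=\bigoplus_E\Hom_{\Ver(\G)}(V,V'\otimes E)\otimes\Hom_{\cD}(E\otimes M,M'),
\end{equation}
where $E$ runs over the simple objects of $\Ver_0(\G)$. We write $[f,g]$ for a pure tensor and call $E$ its rung. Arbitrary rungs in $\Ver_0(\G)$ are allowed, by decomposing them into simple objects. Composition is given by
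\[ [f',g']\circ[f,g]=[(f'\otimes\id)f,\;g'(\id\otimes g)]. \]
The category $\Ver(\G)\boxtimes_{\Ver_0(\G)}\cD_0$ is obtained by adjoining finite direct sums and direct summands.

Its tensor product is $(V\boxtimes M)\otimes(W\boxtimes N)=(V\otimes W)\boxtimes(M\otimes N)$ on objects. For $[f,g]\colon V\boxtimes M\to V'\boxtimes M'$ with rung $E$ and $[f',g']\colon W\boxtimes N\to W'\boxtimes N'$ with rung $E'$, it is
\begin{equation}\label{eq:laddertensor}
[f,g]\otimes[f',g']=\big[(\id\otimes c_{E,W'}\otimes\id)(f\otimes f'),\;(g\otimes g')(\id\otimes c_{M,E'}^{-1}\otimes\id)\big].
\end{equation}
If $\kk$ is the only simple object of $\Ver_0(\G)$, this is the external product $\Ver(\G)\boxtimes\cD_0$ of \cite[Section 6]{Gru}. Indeed, that category is a direct sum of copies of $\cD_0$, so its idempotents already split.

\begin{Proposition}\label{prop:product}
Assume \eqref{eq:L}. The assignments $F(V\boxtimes M)=V\otimes M$ and $F[f,g]=(\id\otimes g)(f\otimes\id)$ define a fully faithful monoidal functor
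\[ F\colon\Ver(\G)\boxtimes_{\Ver_0(\G)}\cD_0\longrightarrow\cD. \]
It is an equivalence if every indecomposable object of $\cD$ is a summand of some $V\otimes M$ with $V\in\Ver(\G)$ and $M\in\cD_0$.
\end{Proposition}

\begin{proof}
The assignments respect composition, and they extend to sums and summands because $\cD$ is Krull--Schmidt. Consider the isomorphisms
\[ \id_V\otimes c_{M,W}\otimes\id_N\colon F(V\boxtimes M)\otimes F(W\boxtimes N)\longrightarrow F\big((V\boxtimes M)\otimes(W\boxtimes N)\big). \]
They are natural with respect to \eqref{eq:laddertensor}, as one sees by expanding $c_{E\otimes M,W'}$ and $c_{M,W'\otimes E'}$ with the hexagon identities. The hexagon identities also give their coherence, so $F$ is monoidal.

By duality and the semisimplicity of $\Ver(\G)$, we have
\begin{align*}
\Hom_\cD(V\otimes M,V'\otimes M')&\cong\Hom_\cD(V'^*\otimes V\otimes M,M')\\
&\cong\bigoplus_{\lambda\in\Lambda}\Hom_{\Ver(\G)}\big(V,V'\otimes T(\lambda)\big)\otimes\Hom_\cD\big(T(\lambda)\otimes M,M'\big),
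\end{align*}
and the inverse map is given by the formula for $F$. By \eqref{eq:L}, the object $T(\lambda)\otimes M$ lies in $\cD_\lambda$. So the summand indexed by $\lambda$ vanishes unless $\lambda$ is linked to $0$. The remaining summands form \eqref{eq:ladder}, and $F$ is fully faithful. Its essential image is then closed under sums and summands, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $\cD=\regRep(\G)$, the hypotheses of Proposition~\ref{prop:product} hold by Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(2).
\end{proof}

\section{The smallest ideal}\label{sec:smallest}

Throughout this section we assume \eqref{H} and put $\cD=\Rep(\G)/\cJ$ and $P=T(s_0\cdot0)$.

\subsection{A generator}
For each simple reflection $s$ of $W_{\mathrm{aff}}$, fix a weight $\mu_s$ in the closure of $\Cf$ with stabilizer $\{e,s\}$. Every negligible indecomposable tilting module in $\Rep_0(\G)$ is of the form $T_{\mu_s}^0T'$, for some $s$ and some tilting module $T'$, by \cite[II.E.11]{Jan03}. Moreover, $T_0^{\mu_s}\kk=0$ for $s\neq s_0$, while $T_{\mu_s}^0T_0^{\mu_s}\kk\cong P$ for $s=s_0$. Let $\iota\colon\kk\to P$ be the unit of this adjunction.

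\begin{Lemma}\label{lem:generator}
A module $M$ is $\cN$-projective if and only if $\iota\otimes\id_M\colon M\to P\otimes M$ is a split monomorphism. In particular, $\cJ$ is generated by $\id_P$.
\end{Lemma}

\begin{proof}
The condition is sufficient because $P$ is negligible. By the facts just recalled and adjunction, every homomorphism from $\kk$ to a negligible tilting module factors through $\iota$. For a negligible tilting module $T$, this applies to $\mathrm{coev}\colon\kk\to T\otimes T^*$. Since $\mathrm{coev}\otimes\id_T$ is a split monomorphism, so is $\iota\otimes\id_T$. This property passes to $T\otimes Y$ and to its summands.
\end{proof}

\begin{Proposition}\label{prop:strict}
Outside the quantum case of type $\mathrm A_1$, some singular module is not $\cN$-projective.
\end{Proposition}

\begin{proof}
The module $P$ is indecomposable, self-dual and different from $\kk$. So there is a non-zero map $\pi\colon P\to\kk$, and $\pi\iota=0$. The endomorphism $\epsilon=\iota\pi$ is non-zero and satisfies $\epsilon\iota=0$.

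In the quantum case let $\mathrm{St}=T((\ell-1)\rho)$. In the modular case let $\mathrm{St}=T((\ell^r-1)\rho)$, where $\ell^r>(\dim_\kk P)^2$. Put $R=\mathrm{St}^*\otimes\mathrm{St}\otimes P$, let $g\colon R\to P$ be the surjection given by evaluation, and define
\[ M=\{(x,y)\in P\oplus R\mid\epsilon(x)=g(y)\}. \]
The surjection $(\epsilon,-g)\colon P\oplus R\to P$ is a tilting complex for $M$ with negligible terms. Hence $M$ is singular.

Suppose that $M$ is $\cN$-projective, and let $\sigma\colon P\otimes M\to M$ be a retraction of $\iota\otimes\id_M$. The map $v=(\iota,0)\colon\kk\to M$ then extends along $\iota$ to the map $(u_1,u_2)=\sigma(\id_P\otimes v)\colon P\to M$. From $u_1\iota=\iota$ we see that $u_1$ is not nilpotent, so it is an automorphism of $P$. Therefore $\epsilon=gu_2u_1^{-1}$ factors through $R$.

The non-zero map $\kk\to P\otimes P^*$ corresponding to $\epsilon$ thus factors through $R\otimes P^*$. This module is injective over $\G_r$ in the modular case, and injective in $\Rep(\G)$ in the quantum case. It follows that the injective hull of $\kk$, in the respective category, embeds into $P\otimes P^*$.

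In the modular case this hull has vector space dimension at least $\ell^r$, since it is free over the $r$-th Frobenius kernel of a root subgroup. That contradicts the choice of $r$. In the quantum case the hull is $T(2(\ell-1)\rho)$, by \cite[Section 5]{And92}. Pairing highest weights with $\alpha_{\mathrm h}^\vee$ gives $2(\ell-1)(h-1)\leq4(\ell-h+1)$, which is false for $h\geq3$.
\end{proof}

The remaining parts of Theorem~\ref{thm:D} rest on the following statement.

\begin{Proposition}\label{prop:D}
We have $\cD_\mu=0$ for every $\ell$-singular weight $\mu$, and $\cD_0\otimes\cD_\lambda\subseteq\cD_\lambda$ for all $\lambda$. Moreover, $m_{V,M}=\id$ in $\cD$ for all $V\in\Ver(\G)$ and $M\in\cD_0$.
\end{Proposition}

\subsection{The quantum case}

\begin{proof}[Proof of Proposition~\ref{prop:D} in the quantum case]
Let $\mu$ be $\ell$-singular, so that the number $a$ of positive roots $\alpha$ with $t_\mu(\alpha)=1$ is positive. Choose $k>0$ with $t_\mu^k=1$ and $k\rho\in\ell\Z\Phi$. The identity
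\[ \chi(k\rho)=e^{k\rho}\prod_{\alpha>0}(1+e^{-\alpha}+\dots+e^{-k\alpha}) \]
gives $\chi(k\rho)(t_\mu)=(k+1)^a\neq1$. On the other hand $k\rho=x\cdot0$ for a translation $x\in W_{\mathrm{aff}}$, and $\operatorname{sgn}(x)=1$. By \eqref{eq:fusion}, there is a negligible tilting module $T$ with $(\ch T)(t_\mu)\neq0$. For $M\in\Rep_\mu(\G)$, the endomorphism $z_{T,M}$ is then invertible, and it factors through $T^*\otimes T\otimes M$. Hence $\cD_\mu=0$.

Now put $z=\sum_U\dim U\cdot z_U$, where $U$ runs over the simple objects of $\Ver(\G)$. For $V\in\Ver(\G)$ and any module $M$, the handle-slide identity
\begin{equation}\label{eq:slide}
m_{V,M}\,(\id_V\otimes z_M)=\id_V\otimes z_M
\end{equation}
holds in $\cD$. Its usual proof (cf.\ \cite[Section 3.1]{BK}) uses semisimplicity only for the strands other than $M$, as follows. The left side is the sum over $U$ of $\dim U$ times the partial trace of $m_{U\otimes V,M}$ over $U$. Decompose $U\otimes V$ into simple objects $W$ of $\Ver(\G)$, by means of dual bases of $\Hom(U\otimes V,W)$ and $\Hom(W,U\otimes V)$. By naturality it is now the strand $W$ that encircles $M$. For fixed $W$, the rotated basis vectors, joined along $U$ and weighted by $\dim U$, sum to $\dim W\cdot\id_{W^*\otimes V}$. What remains is $\sum_W\dim W\cdot\id_V\otimes z_{W,M}$, the right side.

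Let $M\in\Rep_0(\G)$. By \eqref{eq:central}, the only eigenvalue of $z_M$ is $\sum_U(\dim U)^2$. It is positive, because quantum dimensions are real. So $z_M$ is invertible, and \eqref{eq:slide} gives $m_{V,M}=\id$ in $\cD$. By the hexagon identities, it follows that $z_{V,M\otimes N}=\id_M\otimes z_{V,N}$ in $\cD$ for every module $N$.

If $N\in\Rep_\lambda(\G)$, then $z_V-(\ch V)(t_\lambda)$ is therefore nilpotent on $M\otimes N$ in $\cD$, for every tilting module $V$. Suppose that $\pr_\nu(M\otimes N)$ is non-zero in $\cD$. Then $\nu-\lambda\in\Z\Phi$, and $(\ch V)(t_\nu)=(\ch V)(t_\lambda)$ for all such $V$. By \eqref{eq:separate}, $\nu$ is linked to $\lambda$.
\end{proof}

\subsection{The modular case}
Here the braiding is symmetric, and we use the action of $\g=\operatorname{Lie}(\G)$ in its place. For $\ell>h$, the module $\g$ is simple and tilting, and its Killing form is non-degenerate. Let $\Sigma_n\colon\g^{\otimes n}\to\g^{\otimes n}$ be the sum of all permutations of the factors, and let $\sigma_i$ interchange the factors $i$ and $i+1$.

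\begin{Lemma}\label{lem:sym}
If $\ell>h$, then $\ker\Sigma_n=\sum_i\im(1-\sigma_i)$ in $\Ver(\G)$, for all $n\geq1$.
\end{Lemma}

\begin{proof}
We must show that the induced map $S^n\g\to\g^{\otimes n}$ is a monomorphism, where $S^n$ denotes the coinvariants of the symmetric group, formed in $\Ver(\G)$. Restriction to a principal $\mathrm{SL}_2$ induces a faithful exact symmetric monoidal functor $\Ver(\G)\to\Ver(\mathrm{SL}_2)$, by \cite{GK} and \cite[Proposition 3.2.1]{CEN}. So we may work in $\Ver(\mathrm{SL}_2)$.

There $\g=L_1\oplus\dots\oplus L_t$, where the simple objects $L_j$ correspond to the Jordan blocks of size less than $\ell$ of $\ad e$, for a regular nilpotent element $e$. The kernel of $\ad e$ lies in the nilradical of a Borel subalgebra \cite{Spr}, which is isotropic for the Killing form. Hence $\ker(\ad e)\subseteq\ker(\ad e)^\perp=\im(\ad e)$. So there is no block of size one, and no $L_j$ is the unit object. By \cite[Proposition 2.4]{EOV}, this implies $S^kL_j=0$ for $k\geq\ell$.

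Thus $S^n\g$ is the direct sum of the objects $\bigotimes_jS^{n_j}L_j$ with $\sum_jn_j=n$ and all $n_j<\ell$. Different summands map to different multihomogeneous parts of $\g^{\otimes n}$. On one summand, $\Sigma_n$ followed by the projections $\g^{\otimes n}\to\bigotimes_jL_j^{\otimes n_j}\to\bigotimes_jS^{n_j}L_j$ is multiplication by $\prod_jn_j!\neq0$.
\end{proof}

By an \emph{operation} we mean a homomorphism $f\colon T\to\bigoplus_{k=0}^n\g^{\otimes k}$, where $T$ is tilting. Letting the tensor algebra of $\g$ act on a module $M$, we obtain a natural homomorphism $f_M\colon T\otimes M\to M$. Its class in $\cD$ depends only on the class of $f$ in $\Ver(\G)$.

\begin{Lemma}\label{lem:operations}
Let $\ell>h$, and let $f$ be an operation such that $f_{T(\lambda)}=0$ in $\Ver(\G)$ for all $\lambda\in\Lambda$. Then $f_M=0$ in $\cD$ for every $\G$-module $M$.
\end{Lemma}

\begin{proof}
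By naturality, $f_V=0$ in $\Ver(\G)$ for all tilting modules $V$. We use induction on $n$. For $n=0$, the case $V=\kk$ shows that $f=0$ in $\Ver(\G)$.

Let $n>0$. For $J\subseteq\{1,\dots,n\}$, let $\g$ act on $\g^{\otimes n}$ through the tensor factors in $J$ only. This action gives a homomorphism of $\G$-modules
\[ a_J\colon\textstyle\bigoplus_{k\leq n}\g^{\otimes k}\longrightarrow(\g\otimes\g^*)^{\otimes n}. \]
The composite $a_Jf$ arises from $f_{\g^{\otimes|J|}}$ by duality, tensoring with coevaluations and permuting factors. So it is zero in $\Ver(\G)$.

By the Leibniz rule, $a_J(x_1\otimes\dots\otimes x_k)$ is a sum of terms indexed by the maps $\{1,\dots,k\}\to J$. In $\sum_J(-1)^{n-|J|}a_J$, only the surjections onto $\{1,\dots,n\}$ survive. This alternating sum is therefore zero on $\g^{\otimes k}$ for $k<n$, and equals $\ad^{\otimes n}\circ\,\Sigma_n$ on $\g^{\otimes n}$. The map $\ad\colon\g\to\g\otimes\g^*$ is a split monomorphism, as the Killing form is non-degenerate. Hence the top component $f^{(n)}$ of $f$ satisfies $\Sigma_nf^{(n)}=0$ in $\Ver(\G)$.

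By Lemma~\ref{lem:sym} and semisimplicity, $f^{(n)}=\sum_i(1-\sigma_i)g_i$ in $\Ver(\G)$, for certain $g_i\colon T\to\g^{\otimes n}$. Let $b_i\colon\g^{\otimes n}\to\g^{\otimes(n-1)}$ be the Lie bracket of the factors $i$ and $i+1$. The operations $(1-\sigma_i)g_i$ and $b_ig_i$ act in the same way on every module. So $f'=f-f^{(n)}+\sum_ib_ig_i$ satisfies $f'_M=f_M$ in $\cD$ for all $M$. It takes values in $\bigoplus_{k<n}\g^{\otimes k}$, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D} in the modular case]
Suppose first that $\ell>h$. Then $S(\g)^\G$ is generated in degrees at most $h$. Symmetrization lifts the generators to invariant tensors, and by the Harish-Chandra isomorphism their images generate $U(\g)^\G$. The characters of this algebra on $L(\lambda)$ and $L(\mu)$ agree if and only if $\mu\in\Wf\cdot\lambda+\ell X$; see \cite[Section 9]{Jan98}. There are finitely many such orbits. So for each $\lambda\in X$ there is an operation $z^\lambda$ with source $\kk$ that acts on $L(\mu)$ by $1$ if $\mu\in\Wf\cdot\lambda+\ell X$, and by $0$ otherwise.

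If $\mu$ is $\ell$-singular, then $z^\mu$ kills $T(\lambda)=L(\lambda)$ for all $\lambda\in\Lambda$. By Lemma~\ref{lem:operations} it vanishes on $\cD$. It is invertible on $\Rep_\mu(\G)$, so $\cD_\mu=0$.

Next, let $a_M\colon\g\otimes M\to M$ be the action map. The operation $f=\id_\g\otimes z^0$ satisfies $f_M=a_M(\id_\g\otimes z^0_M)$. Let $\lambda\in\Lambda$. If $\lambda\notin\Wf\cdot0+\ell X$, then $f_{T(\lambda)}=0$. Otherwise $T(\lambda)$ is invertible in $\Ver(\G)$, and
\[ \Hom_{\Ver(\G)}\big(\g\otimes T(\lambda),T(\lambda)\big)\cong\Hom_{\Ver(\G)}(\g,\kk)=0. \]
Lemma~\ref{lem:operations} now gives $f_M=0$ in $\cD$ for all $M$. For $M\in\Rep_0(\G)$ the map $z^0_M$ is invertible, and we conclude that $a_M=0$ in $\cD$.

For such $M$ and any module $N$, the Leibniz rule gives $z^\nu_{M\otimes N}=\id_M\otimes z^\nu_N$ in $\cD$, since every other term involves $a_M$. Let $N\in\Rep_\lambda(\G)$, and suppose that $\pr_\nu(M\otimes N)$ is non-zero in $\cD$. Then $z^\nu_N$ is not nilpotent, so $\nu\in\Wf\cdot\lambda+\ell X$. We also have $\nu-\lambda\in\Z\Phi$. As $\ell>h\geq[X:\Z\Phi]$, we have $\ell X\cap\Z\Phi=\ell\Z\Phi$, and $\nu$ is linked to $\lambda$.

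Now suppose that $\ell=h$. Since $h$ is then prime, $\G=\mathrm{SL}_\ell$. Here $\Lambda=\{0\}$, so it suffices to show that an indecomposable module $M$ that is non-zero in $\cD$ lies in an $\ell$-regular linkage class. The centre of $\G$ acts on $M$ by a character, so $M$ extends to $\mathrm{GL}_\ell$. Let $\lambda\in\Z^\ell$ be the highest weight of a composition factor, and put $x_i=\lambda_i+\ell-i\in\mathbb F_\ell$.

For $1\leq k<\ell$, consider the Gelfand invariant $C_k=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ki_1}$. Its action on $M$ factors through $\mathfrak{gl}_\ell^{\otimes k}\otimes M$. The natural module has dimension zero, so $\mathfrak{gl}_\ell$ is a negligible tilting module. Hence $C_k$ is not invertible on $M$, and its eigenvalue is $0$, as it is on the trivial module.

This eigenvalue is a symmetric polynomial in the $x_i$ with integer coefficients, equal to $\sum_ix_i^k$ plus terms of lower degree. By Newton's identities and induction on $k$, the power sums of degree less than $\ell$ are the same for $\lambda$ as for $0$. If $n_a$ denotes the number of $i$ with $x_i=a$, this says that
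\[ \sum_{a\in\mathbb F_\ell}n_aa^k=\sum_{a\in\mathbb F_\ell}a^k\qquad\text{for }0\leq k<\ell. \]
The Vandermonde matrix is invertible, so $n_a\equiv1\pmod\ell$ for all $a$. As $\sum_an_a=\ell$, all $n_a$ equal $1$. This means that $\lambda$ is $\ell$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part (1) is contained in Proposition~\ref{prop:D}, and part (4) is Proposition~\ref{prop:strict}.

By (1), we have $T_0^\nu Y\cong T(\nu)\otimes Y$ in $\cD$ for $Y\in\Rep_0(\G)$ and $\nu\in\Lambda$. So \eqref{eq:translation} holds in $\cD$, with $(M\otimes N)^\circ$ in place of $(M\otimes N)_\reg$. The inverse equivalences $T_0^\nu$ and $T_\nu^0$ both preserve $\cN$-projectivity. Hence the right side of \eqref{eq:translation} then has no non-zero $\cN$-projective summand, and (2) follows.

By (1) again, each indecomposable object of $\cD$ is of the form $T_0^\nu Y\cong T(\nu)\otimes Y$ with $\nu\in\Lambda$ and $Y\in\Rep_0(\G)$. Proposition~\ref{prop:product} thus gives the monoidal equivalence in (3). It is braided, because $\Ver(\G)$ and $\cD_0$ centralize each other by Proposition~\ref{prop:D}.
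\end{proof}

\section{An example}\label{sec:example}

Let $\G$ be the algebraic group of type $\mathrm G_2$ in characteristic $5<h=6$, and let $\varpi_1$ be the short fundamental weight. For $\lambda+\rho=a\varpi_1+b\varpi_2$, the residue $n(\lambda)=a^2+3ab+3b^2$ modulo $5$ is constant on linkage classes, and it distinguishes the five of them. Weyl's formula gives the following table.
\[
\begin{array}{c|ccccccccc}
\lambda&0&\varpi_1&\varpi_2&2\varpi_1&\varpi_1+\varpi_2&3\varpi_1&2\varpi_2&2\varpi_1+\varpi_2&\varpi_1+2\varpi_2\\\hline
\dim_\kk\Delta(\lambda)&1&7&14&27&64&77&77&189&286\\
n(\lambda)&2&3&4&1&3&1&2&4&4
\end{array}
\]
The first four weights are minimal in their classes, so their Weyl modules are tilting and they belong to $\Lambda$. Thus four linkage classes contain regular modules, although no weight is $\ell$-regular.

For $\g=T(\varpi_2)$, the Weyl factors of $\g\otimes\g$ have highest weights $0$, $\varpi_2$, $2\varpi_1$, $3\varpi_1$ and $2\varpi_2$. The trivial module splits off, because $\dim\g\neq0$. Hence $\pr_0(\g\otimes\g)=\kk\oplus E$, where $E=T(2\varpi_2)=\Delta(2\varpi_2)$ is a non-trivial simple object of $\Ver_0(\G)$.

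The objects $E\boxtimes\kk$ and $\kk\boxtimes E$ of $\Ver(\G)\boxtimes\regRep_0(\G)$ are not isomorphic, but they have the same image in $\regRep(\G)$. So the relative product in Theorem~\ref{thm:C} is needed. Likewise, $\Theta_{\varpi_2}\kk=\g$ is a summand of $\Theta_{\varpi_2}E$, so $\Theta_{\varpi_2}$ is not an equivalence even on the regular quotient.

Finally, the Weyl factors of $E\otimes T(\varpi_1)$ have highest weights $\varpi_1+\varpi_2$, $2\varpi_1+\varpi_2$ and $\varpi_1+2\varpi_2$. Only the first is linked to $\varpi_1$. By Theorem~\ref{thm:A}, the other two form a negligible tilting module. Since neither $189$ nor $286$ is divisible by $5$, this module is indecomposable. Hence $\dim_\kk T(\varpi_1+2\varpi_2)=475$ and $(E\otimes T(\varpi_1))_\reg\cong T(\varpi_1+\varpi_2)$.

\end{document}
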